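\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the speed bounds for bistable transition fronts in spatially periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For spatially periodic bistable reaction-diffusion equations in $\R^N$, Guo proved that the propagating speed of every transition front lies between the infimum and the supremum of the speeds of the pulsating fronts. We give a short proof which uses only the weak maximum principle and the compactness of bounded solutions. It needs no regularity of the pulsating fronts with respect to the direction, no monotonicity in time and no sliding method. Both bounds follow from the same lemma, and stationary pulsating fronts are allowed.
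\end{abstract}

\section{Introduction}

We consider transition fronts of the reaction-diffusion equation
\begin{equation}\label{eq}
u_t=\Delta u+f(x,u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $f$ is $\Z^N$-periodic in $x$. Write $\T^N=\R^N/\Z^N$. The function $f:\T^N\times[0,1]\to\R$ is assumed to be H\"older continuous in $x$, uniformly in $u$, and of class $C^1$ in $u$, with $|f_u|\le L$ for some constant $L$. The states $0$ and $1$ are uniformly stable: there are $\gamma>0$ and $\sigma\in(0,1/2)$ such that, for all $x\in\R^N$,
\begin{equation}\label{F}
f(x,0)=f(x,1)=0,\qquad f_u(x,\cdot)\le-\gamma\ \text{ on }[0,\sigma]\cup[1-\sigma,1].
\end{equation}
An example is $f(x,u)=u(1-u)(u-\theta_x)$, with $\theta_x\in(0,1)$ periodic and H\"older continuous. Throughout, an \emph{entire solution} is a classical solution of \eqref{eq} with values in $[0,1]$.

The speed of a transition front will be compared with the speeds of the following special solutions, which go back to \cite{SKT,X}.

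\begin{definition}[Pulsating fronts]\label{PF}
A pulsating front in the direction $e\in\Sph$ with speed $c_e\in\R$ is an entire solution of the form $U_e(x\cdot e-c_et,x)$, where $U_e:\R\times\T^N\to[0,1]$ satisfies $U_e(-\infty,\cdot)=1$ and $U_e(+\infty,\cdot)=0$, uniformly on $\T^N$.
\end{definition}

For homogeneous bistable equations, these are the planar fronts of \cite{AW,FM}, whose speed does not depend on $e$. In periodic media, existence results can be found in \cite{DHZ,D,GR,X}. The speed may then depend on the direction \cite{DG}, and fronts may fail to exist \cite{Z}. We therefore assume throughout that
\begin{itemize}
\item[(A)] for every $e\in\Sph$, equation \eqref{eq} has a pulsating front $(U_e,c_e)$.
\end{itemize}

Transition fronts, introduced by Berestycki and Hamel \cite{BH}, can have interfaces of general shape. Let $B(z,r)$ be the open ball with center $z$ and radius $r$, and let $d(E,F)=\inf\{|x-y|;\ x\in E,\ y\in F\}$. For each $t\in\R$, let $\Omega_t^+$ and $\Omega_t^-$ be disjoint nonempty open sets with a common boundary $\Gamma_t$, such that $\R^N=\Omega_t^+\cup\Gamma_t\cup\Omega_t^-$. We require that for every $M>0$ there be $r_M>0$ such that
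\begin{equation}\label{balls}
\forall t\in\R,\ \forall x\in\Gamma_t,\ \exists x^\pm\in\R^N,\qquad |x-x^\pm|\le r_M\ \text{ and }\ B(x^\pm,M)\subset\Omega_t^\pm.
\end{equation}

\begin{definition}[Transition fronts]\label{TF}
A transition front is an entire solution $u$ for which there are sets $\Omega_t^\pm$, $\Gamma_t$ as above such that, for every $\varepsilon>0$, there is $M_\varepsilon>0$ with
\begin{equation}\label{lim}
\left\{\begin{array}{ll}
u(t,x)\ge1-\varepsilon&\text{if }x\in\Omega_t^+\text{ and }d(x,\Gamma_t)\ge M_\varepsilon,\\[2pt]
u(t,x)\le\varepsilon&\text{if }x\in\Omega_t^-\text{ and }d(x,\Gamma_t)\ge M_\varepsilon.
\end{array}\right.
\end{equation}
\end{definition}

It is usual to ask also that $\Gamma_t$ be covered by a bounded number of graphs. We shall not need this.

Hamel \cite{H} showed that, in the homogeneous bistable case, all transition fronts have the same mean speed as the planar ones. Guo \cite{G} obtained the periodic counterpart, which is Theorem \ref{main} below in the case of positive speeds. His proof compares $u$ with expanding and contracting barriers built from the profiles $U_{\pm x/|x|}$. For this, he first shows that $(U_e,c_e)$ is continuous and twice Fr\'echet differentiable in $e$, which takes up a large part of his paper.

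Another way to pass from planar to curved interfaces was found by Rossi \cite{R} in his work on the Freidlin--G\"artner formula; see also the survey \cite{R2}. One takes the first contact between a level set of the solution and a large expanding set. Translations to the contact points converge to an entire solution which is close to $1$ on a slowly moving half-space. Such a solution is identically $1$, by a comparison principle proved with the sliding method \cite[Lemmas 2.1 and 2.2]{R}. Guo, Hamel and Rossi \cite{GHR} recently used Liouville-type results in a study of retracting solutions, in order to describe spreading from unbounded initial supports.

We now state the results. The first one is known: it was proved in \cite{G} for nonzero speeds and by Ding, Liang and Liu \cite{DLL} in general. We include it because it follows in a few lines from our argument, but it is not used afterwards.

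\begin{theorem}\label{cont}
Assume {\rm(A)}. The speed $c_e$ is uniquely determined by $e$, and it is continuous on $\Sph$.
\end{theorem}

The second one is the main theorem.

\begin{theorem}\label{main}
Assume {\rm(A)}, with $c_e\ge0$ for all $e\in\Sph$. Then every transition front of \eqref{eq} satisfies
$$
\inf_{e\in\Sph}c_e\le\liminf_{|t-s|\to+\infty}\frac{d(\Gamma_t,\Gamma_s)}{|t-s|}\le\limsup_{|t-s|\to+\infty}\frac{d(\Gamma_t,\Gamma_s)}{|t-s|}\le\sup_{e\in\Sph}c_e.
$$
\end{theorem}

\begin{remark}\rm
Theorem \ref{main} contains \cite[Theorem 1.6]{G}.\footnote{Results in \cite{G,R} are numbered as in the arXiv versions. In \cite{G}, $f$ is extended beyond $[0,1]$ and the profiles are a priori real-valued. They take their values in $[0,1]$ by the maximum principle, so they are covered by Definition \ref{PF}.} That result assumes in addition that $f$ is $C^2$ in $u$, that $f(x,\cdot)$ has exactly one zero in $(0,1)$, that $\int_{\T^N\times[0,1]}f\ne0$ and that all $c_e$ are positive. It is pointed out there that the method does not give the last inequality when some front is stationary. By Theorem \ref{cont}, the infimum and the supremum are attained. In particular they are finite, and they are positive when all $c_e$ are.
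\end{remark}

Our proof borrows the first-contact argument from \cite[Theorem 2.3]{R}, and its last step follows \cite{H,G}. The simplification comes from two observations.

The first is that the Liouville property needs no sliding. Far enough in the past, the region where the solution is close to $1$ and the region where a faster pulsating front is close to $0$ \emph{cover the whole space}. The classical damping near the stable states (see \cite{FM,BH}) then applies everywhere and orders the two solutions at once. This uses $\gamma>0$, whereas the lemmas of \cite{R} also cover weakly stable states.

The second is that the contact argument can be run directly on the transition front, with balls whose radius changes at a speed of \emph{either sign}. One lemma, applied to $u$ and to $1-u$, then gives both bounds. No preliminary invasion result and no estimate uniform in $e$ is needed. In particular, the regularity theorems of \cite{G} for the profiles are neither used nor reproved.

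The paper is organized as follows. Section \ref{s21} contains the Liouville property, and Section \ref{s22} the proof of Theorem \ref{cont}. Section \ref{s3}, which depends only on Section \ref{s21}, contains the key lemma and the proof of Theorem \ref{main}.

\section{Properties of entire solutions}

In this section and in Section \ref{s31}, the speeds $c_e$ may have any sign.

\subsection{General properties}\label{s21}

We use three standard facts.

\medskip\noindent
{\it Maximum principle.} Let $\lambda\in\R$, and let $v$ be a bounded $C^{1,2}$ function on $[s,T]\times\R^N$ such that $v_t-\Delta v\le\lambda v$ at every point where $v>0$. Then, with $v^+=\max(v,0)$,
\begin{equation}\label{MP}
\sup_{\R^N}v^+(T,\cdot)\le\exp(\lambda(T-s))\,\sup_{\R^N}v^+(s,\cdot).
\end{equation}
Indeed, for $\eta>0$, the function $\exp(-\lambda(t-s))v-\eta\big(|x|^2+(2N+1)(t-s)\big)$ cannot have a positive maximum at a time $t>s$. Taking $\lambda=L$ gives the comparison principle: two entire solutions which are ordered at some time remain so at later times.

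\medskip\noindent
{\it Compactness.} Let $u_n$ be entire solutions and let $(t_n,x_n)\in\R\times\R^N$. Then there are an entire solution $w$ and a point $x_*$ such that, along a subsequence,
\begin{equation}\label{comp}
u_n(t_n+t,x_n+y)\to w(t,x_*+y)\quad\text{locally uniformly in }(t,y)\in\R\times\R^N.
\end{equation}
To see this, take $k_n\in\Z^N$ with $x_n-k_n\in[0,1)^N$, let $x_*$ be a limit point of $x_n-k_n$, and apply the interior parabolic estimates to the entire solutions $u_n(t_n+\cdot,k_n+\cdot)$.

\medskip\noindent
{\it Reflection.} If $u$ solves \eqref{eq}, then $1-u$ solves the \emph{reflected equation}, whose reaction term is $-f(x,1-\cdot)$. This equation satisfies all our standing assumptions, with the pulsating fronts
\begin{equation}\label{refl}
\tilde U_e(\xi,x)=1-U_{-e}(-\xi,x),\qquad \tilde c_e=-c_{-e}.
\end{equation}
If $u$ is a transition front of \eqref{eq}, then $1-u$ is a transition front of the reflected equation, with $\Omega_t^+$ and $\Omega_t^-$ exchanged.

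\medskip
The following Liouville property is the only place where the proof of Theorem \ref{main} uses the pulsating fronts.

\begin{lemma}\label{liouville}
Let $e\in\Sph$, $c<c_e$ and $b\in\R$. If an entire solution $w$ satisfies
$$w(t,x)\ge1-\sigma\quad\text{whenever }t<0\text{ and }x\cdot e<ct+b,$$
then $w\equiv1$.
\end{lemma}

\begin{proof}
Fix $k\in\Z^N$. By periodicity, $\phi(t,x)=U_e((x-k)\cdot e-c_et,x)$ is an entire solution, and there is $A\in\R$ such that $\phi\le\sigma$ for $x\cdot e\ge c_et+A$. Since $c<c_e$, there is $T<0$ such that $c_et+A\le ct+b$ for all $t\le T$. Hence
$$w\ge1-\sigma\quad\text{or}\quad\phi\le\sigma\qquad\text{at every point of }(-\infty,T]\times\R^N.$$
At any such point where $v:=\phi-w$ is positive, the values $w$ and $\phi$ are therefore both in $[1-\sigma,1]$ or both in $[0,\sigma]$, and \eqref{F} gives $v_t-\Delta v\le-\gamma v$. By \eqref{MP},
$$v(t,\cdot)\le\exp(-\gamma(t-s))\quad\text{for all }s<t\le T.$$
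Letting $s\to-\infty$, we get $\phi\le w$ for $t\le T$, and then for all $t$ by comparison. Finally, $\phi\to1$ pointwise as $k\cdot e\to+\infty$. Thus $w\equiv1$.
\end{proof}

\subsection{Continuity of the speeds}\label{s22}

\begin{proof}[Proof of Theorem \ref{cont}]
If two pulsating fronts in the same direction had different speeds, the slower one would be identically $1$ by Lemma \ref{liouville}. So $c_e$ is unique.

By \eqref{refl}, it is enough to prove lower semicontinuity. Suppose that $e_n\to e$ and $c_{e_n}\le c<c_e$. Let $u_n(t,x)=U_{e_n}(x\cdot e_n-c_{e_n}t,x)$. On the nonempty set $\{u_n\le1-\sigma\}$, the function $x\cdot e_n-c_{e_n}t$ is bounded below. Choose $(t_n,x_n)$ in this set at which it is within $1$ of its infimum. Since $ct\le c_{e_n}t$ for $t<0$, we have
$$u_n(t_n+t,x_n+y)>1-\sigma\quad\text{whenever }t<0\text{ and }y\cdot e_n<ct-1.$$
The limit $w$ in \eqref{comp} then satisfies the hypothesis of Lemma \ref{liouville} with $b=x_*\cdot e-1$. This is impossible, because $w(0,x_*)\le1-\sigma$.
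\end{proof}

\section{Propagating speeds of transition fronts}\label{s3}

In this section, $u$ is a transition front of \eqref{eq}.

\subsection{A key lemma}\label{s31}

The lemma says that $u$ stays close to $1$ on a large ball whose radius changes at a speed $c$ smaller than every $c_e$. The ball expands if $c>0$ and contracts if $c<0$.

\begin{lemma}\label{key}
Let $c\in\R$ satisfy $c<c_e$ for all $e\in\Sph$. For every sufficiently large $R$, the following holds. Let $z\in\R^N$ and $s\le t$, and let $\rho$ be an affine function of slope $c$ with $\rho\ge R$ on $[s,t]$. If $B(z,\rho(s)+R)\subset\Omega_s^+$, then
$$u(t,x)>1-\sigma\quad\text{for }|x-z|\le\rho(t).$$
\end{lemma}

\begin{proof}
Suppose that the statement fails for a sequence $R_n\to+\infty$, with data $z_n$, $s_n$, $\rho_n$. By continuity, there is a first time $t_n\ge s_n$ at which $u(t_n,x_n)\le1-\sigma$ for some $x_n$ with $|x_n-z_n|\le\rho_n(t_n)$. Thus $\ell_n:=\rho_n(t_n)\ge R_n$ and
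\begin{equation}\label{before}
u(t,x)>1-\sigma\quad\text{for }s_n\le t<t_n\text{ and }|x-z_n|\le\rho_n(t).
\end{equation}
Write $x_n-z_n=\lambda_ne_n$ with $e_n\in\Sph$ and $0\le\lambda_n\le\ell_n$. Along a subsequence, $e_n\to e$, $t_n-s_n\to\tau\in[0,+\infty]$, and \eqref{comp} holds with $u_n=u$. In particular $w(0,x_*)\le1-\sigma$. We obtain a contradiction by showing that $w(0,\cdot)\equiv1$.

\medskip
{\it Case 1: $\tau<+\infty$.} Fix $y\in\R^N$. Since $|x_n+y-z_n|\le\rho_n(s_n)+O(1)$, the point $x_n+y$ lies in $\Omega_{s_n}^+$ for large $n$, at distance at least $R_n-O(1)$ from $\Gamma_{s_n}$. By \eqref{lim}, $u(s_n,x_n+y)\to1$. Hence $w(-\tau,\cdot)\equiv1$, and $w(0,\cdot)\equiv1$ by comparison.

\medskip
{\it Case 2: $\tau=+\infty$.} Fix $t<0$ and $y$ with $y\cdot e<ct$. The function $\lambda\mapsto|\lambda e_n+y|$ is convex and $\ell_n\to+\infty$, so
$$|x_n+y-z_n|\le\max\big(|y|,\,|\ell_ne_n+y|\big)=\ell_n+y\cdot e+o(1).$$
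For large $n$, the right-hand side is less than $\ell_n+ct=\rho_n(t_n+t)$, and $s_n\le t_n+t<t_n$. So \eqref{before} applies at $(t_n+t,x_n+y)$, and in the limit $w(t,x_*+y)\ge1-\sigma$. Since $c<c_e$, Lemma \ref{liouville} with $b=x_*\cdot e$ gives $w\equiv1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Set $\underline c=\inf_e c_e\ge0$ and $\overline c=\sup_e c_e$. Let $s<t$ and $y\in\Gamma_t$ be arbitrary. By \eqref{balls} and \eqref{lim}, with $r:=r_{M_\sigma}$, there are points $y^\pm$ such that
\begin{equation}\label{ypm}
|y-y^\pm|\le r,\qquad u(t,y^-)\le\sigma<1-\sigma\le u(t,y^+).
\end{equation}
The constants $R$ below do not depend on $s$, $t$ or $y$.

\medskip
{\it Step 1: the lower bound.} We may assume that $\underline c>0$. Take $c\in(0,\underline c)$, and $R$ as in Lemma \ref{key}. Given $x\in\Gamma_s$, \eqref{balls} provides $z$ with $|x-z|\le r_{2R}$ and $B(z,2R)\subset\Omega_s^+$. The lemma, with $\rho(s)=R$, gives $u(t,\cdot)>1-\sigma$ in $B(z,R+c(t-s))$. By \eqref{ypm}, this ball does not contain $y^-$. Hence $|x-y|\ge c(t-s)-r_{2R}-r$. As $x$ and $y$ are arbitrary,
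$$d(\Gamma_t,\Gamma_s)\ge c(t-s)-r_{2R}-r.$$
Dividing by $t-s$, and letting $t-s\to+\infty$ and then $c\to\underline c$, we obtain the first inequality.

\medskip
{\it Step 2: the upper bound.} We may assume that $\overline c<+\infty$. Take $c>\overline c$. Then $-c<c_e$ and $-c<\tilde c_e$ for all $e$, by \eqref{refl}. So Lemma \ref{key} applies with the slope $-c$ both to $u$ and to $1-u$, with a common constant $R\ge r$.

Suppose that the ball $B(y,c(t-s)+2R)$ does not meet $\Gamma_s$. Being connected, it lies in $\Omega_s^+$ or in $\Omega_s^-$. Apply the lemma, with $z=y$, $\rho(s)=R+c(t-s)$ and $\rho(t)=R$, to $u$ in the first case and to $1-u$ in the second. On $\overline{B(y,R)}$, we get $u(t,\cdot)>1-\sigma$ in the first case and $u(t,\cdot)<\sigma$ in the second. Both contradict \eqref{ypm}. Therefore
$$d(\Gamma_t,\Gamma_s)\le d(y,\Gamma_s)\le c(t-s)+2R.$$
Dividing by $t-s$, and letting $t-s\to+\infty$ and then $c\to\overline c$, we obtain the last inequality. The middle one is trivial, so Theorem \ref{main} is proved.\hfill$\Box$

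\end{document}
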